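\documentclass[12pt]{iopart}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\mpt}{\mu_{\mathrm{PT}}}
\newcommand{\msk}{\mu_{\mathrm{sk}}}

\begin{document}

\title[Mean photon number from unresolved MKID spectra]{Optimal measurement of the mean photon number from unresolved MKID spectra with an unknown single-photon response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows how to measure the mean number of photons absorbed by a Microwave Kinetic Inductance Detector (MKID) when the photon-number peaks are unresolved and the response varies from photon to photon in an unknown way. The usual histogram fit and mean--variance calibration are both biased in this case. A confidence interval built from the first $K$ cumulants of the pulse height is valid for every response distribution in a given window, and its systematic width falls geometrically with $K$. It requires of order $\sigma^{2K-4}$ pulses, where $\sigma$ is the noise in units of the largest single-photon response. A matching lower bound is proved for every analysis and every adaptive choice of laser intensity. The work is theoretical.
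\end{abstract}

\section{Introduction}

Superconducting detectors are now used from infrared astronomy to dark matter searches, and their energy scale is often set with short pulses of light. The best Microwave Kinetic Inductance Detectors (MKIDs)~\cite{Day} separate the peaks produced by different numbers of 1550~nm photons~\cite{Guo}, so that the scale can be read from the spectrum. Many devices are too noisy for this. In the experiment of Campana \textit{et al}~\cite{Campana} the noise is about $1.7$ times the single-photon signal, and a mean photon number of $12\pm2$ is inferred by fitting Poisson-weighted Gaussians to one broad peak.

That fit assumes that all photons produce the same signal. So do its maximum-likelihood version~\cite{Hendrickson} and the standard mean--variance, or photon transfer, calibration~\cite{Janesick,Lantern}. Matava and Williams~\cite{Matava} recently showed that position-dependent collection and phonon statistics bias the latter by a factor that means and variances cannot reveal. The effect has since been studied in kinetic inductance detectors~\cite{Folcarelli}, and factors of about 10 and 21 were measured in a calorimeter wetted by superfluid helium~\cite{Tesseract}. The remedies proposed in~\cite{Matava,Tesseract} require outside information: an X-ray line, a phonon simulation or a steerable beam. For silicon photomultipliers the skewness has been used as a further observable, within a parametric model~\cite{Vinogradov}.

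This paper removes the bias using the pulse heights themselves, with no model for the shape of the single-photon response. Only a window containing the response is needed. Any accuracy can then be reached, and the number of pulses it costs is determined up to a factor independent of the noise. No new measurement is reported, and all numerical values are evaluated from the formulas given below.

Several ingredients are known. Bounds from finitely many moments are classical~\cite{Krein}. They have been used to count unseen species~\cite{Harris,Mao}, as have Chebyshev polynomials~\cite{Wu}. Moment matching governs estimation in strong Gaussian noise~\cite{Bandeira} and from compound Poisson sums with many terms~\cite{Duval}, and jump distributions in Gaussian noise have been studied in~\cite{Gugushvili,Carpentier}. The contribution here is a pair of matching bounds for an experimenter who controls the intensity (Results~\ref{res:interval} and~\ref{res:cost}). They rest on an information inequality that holds uniformly from the faintest to the brightest pulses (Lemma~\ref{lem:main}).

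Section~\ref{sec:theory} introduces the model, and section~\ref{sec:setup} lists what is required of the apparatus. Section~\ref{sec:activities} derives the results and applies them to the detector of~\cite{Campana}.

\section{Theoretical background}\label{sec:theory}

A laser pulse of relative energy $t$ delivers a Poisson number of absorbed photons with mean $\mu t$, where $t=1$ is the pulse to be calibrated. Each photon adds an independent random response $x>0$ to the pulse height. The recorded height is
\begin{equation}\label{eq:model}
X=Z+S_t ,
\end{equation}
where $S_t$ is the sum of the responses and $Z$ is independent readout noise, including the baseline. Different records are independent.

Let $\nu$ be $\mu$ times the distribution of $x$, and let $\rho(dx)=x\,\nu(dx)$. Then
\begin{equation}\label{eq:cf}
\Ex\, e^{i\omega S_t}=\exp\left(t\int_A\frac{e^{i\omega x}-1}{x}\,\rho(dx)\right),
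\end{equation}
where $A$ is the set of allowed responses. It is taken to be compact, with $[a,b]\subset A\subset[0,b]$ and $0<a<b$. From now on a \emph{detector} is any finite positive measure $\rho$ on $A$. The integrand in (\ref{eq:cf}) is $i\omega$ at $x=0$, so an atom there is an offset proportional to the light.

The quantity to be measured is
\begin{equation}
\mu(\rho)=\int_A w(x)\,\rho(dx),
\end{equation}
where $w$ is continuous on $A$ and equals $1/x$ on $[a,b]$. This covers three situations.
\begin{description}
\item[Window only:] $A=[a,b]$, and $\mu$ is the mean number of absorbed photons.
\item[Window and background:] $A=[0,a_0]\cup[a,b]$ with $0\le a_0<a$, and $w=0$ on $[0,a_0]$. Any number of weak events, such as substrate absorptions, may be present and are not counted.
\item[No gap:] $A=[0,b]$ and $w=1/\max(x,a)$. A photon with response below $a$ is counted with weight $x/a$.
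\end{description}
An upper bound on the photon number always needs some such treatment of weak responses. Adding on average $L$ photons of response $L^{-2}$ raises the count by $L$, while the added signal has mean $t/L$ and vanishes as $L\to\infty$.

By (\ref{eq:cf}), the $j$th cumulant of $X$ exceeds that of $Z$ by $t\kappa_j$, where
\begin{equation}
\kappa_j=\int_A x^{j-1}\rho(dx).
\end{equation}
Photon transfer estimates $\mpt=\kappa_1^2/\kappa_2$. The fit of~\cite{Campana} fixes the noise and leaves gain and offset free, so its method-of-moments counterpart is $\msk=\kappa_2^3/\kappa_3^2$. In the window-only case
\begin{equation}\label{eq:bias}
\mpt=\frac{\mu}{F},\qquad \msk=\frac{\mu}{F(1+v)^2},\qquad v=\frac{\kappa_1\kappa_3}{\kappa_2^2}-1\ge0,
\end{equation}
where $F=\Ex\,x^2/(\Ex\,x)^2$ is the excess noise factor, written $1+\delta$ in~\cite{Matava}. Both values are too low unless all photons give the same response.

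A few standard facts about densities will be needed. For a density $p$, write $\|h\|_p^2=\int h^2/p$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:conv}
\|h_1*h_2\|_{p_1*p_2}\le\|h_1\|_{p_1}\|h_2\|_{p_2},\qquad \|h*Q\|_{p*Q}\le\|h\|_p ,
\end{equation}
where $*$ is convolution and $Q$ is any probability law. The Fisher information $I(p)=\|p'\|_p^2$ is convex in $p$ and obeys Stam's inequality~\cite{Stam},
\begin{equation}\label{eq:stam}
\frac{1}{I(p_1*p_2)}\ge\frac1{I(p_1)}+\frac1{I(p_2)} .
\end{equation}
Finally, the Hellinger distance $H(p_1,p_2)=[\int(\sqrt{p_1}-\sqrt{p_2})^2]^{1/2}$ bounds the difference between the probabilities that $p_1$ and $p_2$ assign to any event.

\section{Experimental setup}\label{sec:setup}

The apparatus assumed is that of~\cite{Campana}: a pulsed laser diode, an attenuated fiber and an MKID read out through an optimum filter. The acquisition must be triggered by the laser clock and the filter evaluated at a fixed delay, since a threshold on the signal would distort the cumulants. The same filter is applied to dark records. The pulse energy must be adjustable by a known ratio $t$, but no absolute power measurement is needed.

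The window does not require a known gain. Without background, $\kappa_2/\kappa_1$ is a weighted mean of the responses. If these differ from one another by at most a factor $R$, they all lie within a factor $R$ of this ratio, which a preliminary photon transfer run provides.

Heights are expressed in units of $b$, so that $b=1$ except where it is written explicitly. Fix an order $K\ge2$. The noise may have unknown mean and shape, provided that
\begin{equation}\label{eq:noise}
\Var\,Z\le\sigma^2,\qquad \Ex\,|Z-\Ex Z|^{2K}\le B\sigma^{2K}
\end{equation}
for known $\sigma$ and $B$. A rough bound $\kappa_1\le\Lambda$ on the mean signal is also assumed. The proposed measurement consists of $n\ge K$ dark records and $n$ pulses of energy
\begin{equation}\label{eq:level}
t=s^2/\Lambda,\qquad s^2=1+\sigma^2 .
\end{equation}

The lower bounds allow much more. An \emph{$n$-pulse protocol} may choose each energy $t\ge0$ freely, using all earlier heights and any randomization, and may analyze the heights in any way. For these bounds the noise is Gaussian with known mean and variance $\sigma^2$, so dark records add nothing.

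\section{Analysis activities}\label{sec:activities}

\subsection{Response characterization}\label{sec:response}

The first step is to find what $K$ exactly known cumulants imply. The photon numbers compatible with them form the set
\begin{equation}
M_K(\rho)=\{\mu(\rho'):\ \kappa_j(\rho')=\kappa_j(\rho),\ j=1,\dots,K\}.
\end{equation}
The admissible $\rho'$ have fixed mass $\kappa_1$ on a compact set, so they form a convex, weakly compact family. Hence $M_K$ is a closed interval whose ends are attained. Its width is at most $2\kappa_1\max_A|w-P|$ for any polynomial $P$ of degree below $K$. By the Weierstrass theorem it shrinks to $\mu(\rho)$ as $K$ grows, in all three situations.

In the window-only case the ends are explicit, because $\mu=\kappa_0,\kappa_1,\dots,\kappa_K$ are the moments of $\nu$. A sequence consists of the moments of a positive measure on $[a,b]$ exactly when it assigns a non-negative integral to every polynomial $WP^2$ of degree at most $K$~\cite{Krein}. Here $W$ is $1$ or $(x-a)(b-x)$ for even $K$, and $x-a$ or $b-x$ for odd $K$. Each $W$ gives a positive semidefinite Hankel matrix containing $\mu$ only in its first entry, and so one end of $M_K$. For $K=2$ the lower end is $\mpt$. For $K=3$,
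\begin{equation}\label{eq:M3}
\frac1b\left[\kappa_1+\frac{(b\kappa_1-\kappa_2)^2}{b\kappa_2-\kappa_3}\right]\le\mu\le
\frac1a\left[\kappa_1-\frac{(\kappa_2-a\kappa_1)^2}{\kappa_3-a\kappa_2}\right],
\end{equation}
where $0/0$ is read as zero.

The worst case is described by the Chebyshev polynomial $T_K$. Put $y(x)=(b+a-2x)/(b-a)$ and
\begin{equation}\label{eq:eK}
e_K=\frac1{T_K(y(0))}\le2\left(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\right)^K .
\end{equation}
The polynomial $1-e_KT_K(y(x))=\sum_{j=1}^Kc_jx^j$ has no constant term and is within $e_K$ of $1$ on $[a,b]$. Integrating it against $\nu$ gives
\begin{equation}\label{eq:cheb}
\Big|\sum_{j=1}^Kc_j\kappa_j-\mu\Big|\le e_K\,\mu .
\end{equation}

This accuracy cannot be improved with $K$ cumulants. Let $x_0<\dots<x_K$ be the points of $[a,b]$ where $T_K(y(x_i))=(-1)^i$. Lagrange interpolation gives $P(0)=\sum_i\ell_iP(x_i)$ for all $P$ of degree at most $K$, where $\ell_i=\prod_{l\ne i}x_l/(x_l-x_i)$ has sign $(-1)^i$. Let $\nu_+$ and $\nu_-$ place mass $|\ell_i|$ on the even and odd points respectively. Taking $P=x^j$ shows that they share $\kappa_1,\dots,\kappa_K$. Taking $P=1$ and $P=T_K(y)$ shows that their photon numbers satisfy
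\begin{equation}\label{eq:pair}
\frac{\mu_+-\mu_-}{\mu_++\mu_-}=e_K .
\end{equation}

Table~\ref{tab:example} gives an example with a 29\% spread in the response. For this detector $\mpt$ is 8\% too low and $\msk$ is 19\% too low, however many pulses are recorded.

\begin{table}[h]
\caption{Compatible photon numbers for a response uniform on $[g/2,3g/2]$, when the analysis knows only the window $[g/2,2g]$. The values of $\kappa_j/(\mu g^j)$ for $j=1,\dots,5$ are $1$, $13/12$, $5/4$, $121/80$ and $91/48$.}\label{tab:example}
\centering
\begin{tabular}{ccc}
\toprule
$K$ & $M_K/\mu$ & Worst case in this window, $e_K$\\
\midrule
2 & $[0.923,\ 1.417]$ & 22\%\\
3 & $[0.958,\ 1.039]$ & 7.4\%\\
4 & $[0.994,\ 1.020]$ & 2.5\%\\
5 & $[0.997,\ 1.002]$ & 0.82\%\\
\bottomrule
\end{tabular}
\end{table}

A lower bound on the total count needs no gap, as in species counting~\cite{Harris,Mao}. For any finite $\nu$ on $(0,b]$ and any $P$ of degree at most $r$ with $P(0)=0$, the integral $\int(2P-P^2)\,d\nu$ is a combination of $\kappa_1,\dots,\kappa_{2r}$. It falls short of the total count by $\int(1-P)^2d\nu\ge0$. For $P=1-(1-x/b)^r$ this deficit tends to zero by dominated convergence.

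\subsection{Estimation of the cumulants}\label{sec:estimation}

Let $k_j(t)$ be Fisher's $k$-statistic, the symmetric unbiased estimator of the $j$th cumulant~\cite{Kendall}, computed from the $n$ records at energy $t$. Then
\begin{equation}
\hat\kappa_j=\frac{k_j(t)-k_j(0)}{t}
\end{equation}
is unbiased for $\kappa_j$. In this subsection $C$ denotes constants depending only on $K$ and $B$.

At the energy (\ref{eq:level}), the cumulant of $S_t$ of any order $i\ge2$ is $t\kappa_i\le t\kappa_1\le s^2\le s^i$. A central moment of order $2j$ is a sum of products of such cumulants with total order $2j$. Together with (\ref{eq:noise}), this gives $\Ex|X-\Ex X|^{2j}\le Cs^{2j}$ for $j\le K$, for both bright and dark records.

The statistic $k_j$ is the average of its own values over all subsets of $j$ records. By Hoeffding's bound for such averages~\cite{Hoeffding}, its variance is at most $j/n$ times the variance for a single subset. For $j\ge2$ the single-subset value is a shift-invariant homogeneous polynomial of degree $j$, so H\"older's inequality bounds its variance by $Cs^{2j}$. The same bound is immediate for $j=1$. Therefore
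\begin{equation}\label{eq:var}
\Var\,\hat\kappa_j\le\frac{Cs^{2j}}{nt^2}\le\frac{C\Lambda^2s^{2K-4}}{n},\qquad j\le K .
\end{equation}
Chebyshev's inequality and a union bound show that, with probability at least $1-\alpha$,
\begin{equation}\label{eq:box}
\max_{j\le K}|\hat\kappa_j-\kappa_j|\le\eta,\qquad \eta=\frac{C_0\Lambda s^{K-2}}{\sqrt{\alpha n}},
\end{equation}
where $C_0$ depends only on $K$ and $B$. The proposed confidence interval is
\begin{equation}\label{eq:CI}
\widehat M_K=\{\mu(\rho'):\ |\kappa_j(\rho')-\hat\kappa_j|\le\eta,\ j=1,\dots,K\},
\end{equation}
whose ends are the values of two linear programs.

The choice of energy matters. At fixed $t$ the variance of $\hat\kappa_K$ grows as $\sigma^{2K}$. Raising the intensity until shot noise and readout noise are comparable saves a factor $\sigma^4$.

\subsection{Nonlinearity and laser jitter correction}

Bright pulses may drive the resonator out of its linear range, and their energy may fluctuate. Consider the window-only case with (\ref{eq:model}) replaced by
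\begin{equation}
X=Z+f(S_{Ut}),
\end{equation}
where $f$ is an unknown polynomial of degree at most $D$ with $f(0)=0$. The independent jitter factor $U\ge0$ has mean one, finite moments and an unknown law that does not depend on $t$. The window now refers to the observed single-photon responses $f(x)$.

By (\ref{eq:cf}), $\Ex\,S_t^k$ is a polynomial in $t$ of degree at most $k$, with no constant term and with linear coefficient $\int x^kd\nu$. Replacing $t$ by $Ut$ and averaging preserves these properties. Thus $\Ex\,f(S_{Ut})^j$ has degree at most $jD$, no constant term, and linear coefficient $\int f^jd\nu$. The $j$th cumulant differs from this moment by products of two or more moments of total order $j$, which are $O(t^2)$. It therefore has the same degree bound and the same linear coefficient.

Take $n$ records at each energy $lt/(KD)$, $l=0,\dots,KD$, and interpolate $k_j$ by a polynomial. Its slope at zero is exactly unbiased for $\int f^jd\nu$. This is $\kappa_j$ for a linear detector with responses $f(x)$ and the same photon number. The slope is a fixed linear combination of the $k_j$ divided by $t$. Hence (\ref{eq:var}) and (\ref{eq:box}) still hold whenever $\Ex|X-\Ex X|^{2K}\le Bs^{2K}$ at these energies. The exponent of $s$ is unchanged, although the constant grows quickly with $KD$.

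\subsection{Distinguishability of two detectors}

It remains to decide whether another intensity, or a fit to the whole spectrum, could do better than the cumulants.

\begin{lemma}\label{lem:main}
Let $\rho$ and $\rho'$ share $\kappa_1,\dots,\kappa_m$, with $m\ge2$, and let the noise be Gaussian with $\sigma\ge1$. The Hellinger distance between their pulse-height densities is at most $C\sigma^{1-m}$ for every $t\ge0$. Consequently, in any $n$-pulse protocol the probabilities of an event under $\rho$ and $\rho'$ differ by at most $C\sqrt n\,\sigma^{1-m}$. The constant depends only on $\rho$, $\rho'$, $m$ and $a$.
\end{lemma}

The proof joins each detector to a third one with a partly smooth response, whose shot noise hides the difference when the pulses are bright. Below, $C$ never depends on $t$ or $\sigma$.

\paragraph{A smooth intermediate detector.}
Assume $\rho\ne\rho'$. Their difference annihilates all polynomials of degree below $m$, so its support has more than $m$ points. The Gram matrix of $1,x,\dots,x^{m-1}$ under $\bar\rho=(\rho+\rho')/2$ is therefore invertible. Let $q$ be the probability density proportional to $\sin^2[\pi(x-a)/(1-a)]$ on $[a,1]$, for which $I(q)=4\pi^2/(1-a)^2$. There is a polynomial $h$ of degree below $m$ with $\int x^jh\,d\bar\rho=\int x^{j+1}q\,dx$ for $0\le j<m$. Choose $\gamma>0$ so that $\gamma h\le1$ on $A$. Then
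\begin{equation}
\rho^*(dx)=(1-\gamma h(x))\,\bar\rho(dx)+\gamma\,x\,q(x)\,dx
\end{equation}
is a detector with the same $\kappa_1,\dots,\kappa_m$. By the triangle inequality it suffices to compare $\rho$ with $\rho^*$, the argument for $\rho'$ being identical.

\paragraph{Variation along a path.}
Put $\Delta=\rho^*-\rho$, and let $p_u$ be the pulse-height density of $\rho+u\Delta$, $0\le u\le1$. The Gaussian noise makes $p_u(y)$ positive and smooth in $u$ and $y$. Differentiating (\ref{eq:cf}) and inverting the Fourier transform gives
\begin{equation}
\partial_up_u(y)=t\int_A\frac{p_u(y-x)-p_u(y)}{x}\,\Delta(dx).
\end{equation}
By Taylor's formula, the integrand is a polynomial in $x$ of degree below $m$ plus the remainder
\[
\frac{(-1)^{m+1}x^m}{m!}\int_0^1(1-\theta)^m\,p_u^{(m+1)}(y-\theta x)\,d\theta .
\]
The polynomial integrates to zero against $\Delta$. Minkowski's inequality then yields
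\begin{equation}\label{eq:path}
\|\partial_up_u\|_{p_u}\le Ct\sup_{0\le z\le1}\|p_u^{(m+1)}(\cdot-z)\|_{p_u}.
\end{equation}

\paragraph{Smoothing by readout noise and shot noise.}
Since $\rho+u\Delta\ge u\gamma\,x\,q(x)\,dx$, the signal contains an independent compound Poisson part with mean count $u\gamma t$ and response density $q$. Split this part into $m+1$ independent pieces of mean count $cut$, where $c=\gamma/(m+1)$. Split the centered noise into $m+2$ independent Gaussians with density $\varphi$ and variance $\sigma^2/(m+2)$. If $\psi$ is the density of one Poisson piece plus one Gaussian, then
\begin{equation}
p_u=\psi^{*(m+1)}*\varphi*Q
\end{equation}
for some probability law $Q$. Place one derivative on each factor $\psi$, a device used for convolutions in~\cite{Bobkov}, and place the shift on $\varphi$. Since $\|\varphi(\cdot-z)\|_\varphi^2=e^{(m+2)z^2/\sigma^2}\le e^{m+2}$, (\ref{eq:conv}) gives
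\begin{equation}\label{eq:split}
\|p_u^{(m+1)}(\cdot-z)\|_{p_u}^2\le e^{m+2}\,I(\psi)^{m+1}.
\end{equation}
Condition on the Poisson count $N$ of the piece. Convexity and (\ref{eq:stam}) give
\begin{equation}\label{eq:fisher}
I(\psi)\le\Ex\left[\frac{1}{\sigma^2/(m+2)+N/I(q)}\right]\le C\,\Ex\frac1{\sigma^2+N}\le\frac{2C}{\sigma^2+cut}.
\end{equation}
The last step holds because $\Ex(\sigma^2+N)^{-1}$ is at most $\sigma^{-2}$ and also at most $\Ex(1+N)^{-1}\le(cut)^{-1}$.

Now write $\sqrt{p_1}-\sqrt{p_0}$ as the integral of its $u$-derivative and combine (\ref{eq:path}), (\ref{eq:split}) and (\ref{eq:fisher}):
\begin{eqnarray}
H(p_0,p_1)&\le\frac12\int_0^1\|\partial_up_u\|_{p_u}\,du\nonumber\\
&\le C\int_0^1\frac{t\,du}{(\sigma^2+cut)^{(m+1)/2}}\le\frac{2C}{c(m-1)}\,\sigma^{1-m}.
\end{eqnarray}
The energy $t$ has dropped out, which proves the first claim.

\paragraph{Adaptive protocols.}
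Let $H_0$ be the supremum over $t$ of the Hellinger distance between the two detectors. Whatever energy the protocol selects, the two conditional densities of the next height have overlap $\int\sqrt{p_\rho\,p_{\rho'}}\ge1-H_0^2/2$. Integrating out the heights from last to first, the joint densities have overlap at least $(1-H_0^2/2)^n\ge1-nH_0^2/2$. Their Hellinger distance is thus at most $\sqrt n\,H_0$. This completes the proof of Lemma~\ref{lem:main}.

\subsection{Photon-counting analysis}

The previous steps now combine. The first result holds detector by detector, in all three situations of section~\ref{sec:theory}.

\begin{result}\label{res:interval}
Fix $K\ge2$, $0<\alpha<1/2$ and a detector $\rho$ with $\kappa_1\le\Lambda$.

(a) For any noise obeying (\ref{eq:noise}), with probability at least $1-\alpha$ the interval $\widehat M_K$ contains $M_K(\rho)$, and hence $\mu(\rho)$, and exceeds it by at most $r_\rho(\eta)$ at each end. The function $r_\rho$ does not depend on the noise and tends to zero with $\eta$.

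(b) Let the noise be Gaussian with $\sigma\ge1$. Suppose that an $n$-pulse protocol returns an interval covering the photon number with probability at least $1-\alpha$ for every detector with $\kappa_1\le\Lambda$. Under $\rho$, that interval contains all of $M_K(\rho)$ with probability at least $1-2\alpha-C\sqrt n\,\sigma^{1-K}$, where $C$ does not depend on $n$, $\sigma$ or the protocol.
\end{result}

To prove (a), assume the event (\ref{eq:box}). Every detector sharing $K$ cumulants with $\rho$ is then admitted in (\ref{eq:CI}), and every admitted detector has cumulants within $2\eta$ of those of $\rho$. Let $r_\rho(\eta)$ be the supremum of the distance from $\mu(\rho')$ to $M_K(\rho)$ over all $\rho'$ with the latter property. Any sequence of such detectors with $\eta\to0$ has bounded mass, and so has a weakly convergent subsequence. The limit shares $K$ cumulants with $\rho$. Since $w$ is continuous, the photon numbers along the subsequence converge to a point of $M_K(\rho)$. Hence $r_\rho(\eta)\to0$.

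To prove (b), take the two detectors that attain the ends of $M_K(\rho)$. Each end is covered with probability at least $1-\alpha$ under its own detector. By Lemma~\ref{lem:main} with $m=K$, this probability drops by at most $C\sqrt n\,\sigma^{1-K}$ under $\rho$. An interval covering both ends contains $M_K(\rho)$, and a union bound concludes the proof.

In strong noise, therefore, whenever
\begin{equation}
\sigma^{2K-4}\ll n\ll\sigma^{2K-2},
\end{equation}
the interval $\widehat M_K$ approaches $M_K(\rho)$, and every valid method must report at least this range with probability $1-2\alpha-o(1)$ or more. With $n\ll\sigma^2$ pulses nothing improves on the mean and variance, and the ambiguity found in~\cite{Matava} is unavoidable. Each further factor $\sigma^2$ makes one more cumulant available. The second result expresses this as the cost of a prescribed accuracy.

\begin{result}\label{res:cost}
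Consider the window-only case with Gaussian noise and $\sigma\ge1$. Let $K\ge2$ and $e_K<\varepsilon<e_{K-1}$. Let $n^*$ be the least $n$ for which some $n$-pulse protocol achieves $|\hat\mu-\mu|\le\varepsilon\mu$ with probability at least $0.9$ for every detector with $\Lambda/2\le\kappa_1\le\Lambda$. Then
\begin{equation}
C_1\,\sigma^{2K-4}\le n^*\le C_2\,\sigma^{2K-4},
\end{equation}
where $C_1,C_2>0$ depend only on $b/a$ and $\varepsilon$.
\end{result}

Rescaling $t$ allows $\Lambda=1$. For the upper bound take $\hat\mu=\sum_jc_j\hat\kappa_j$ and $\alpha=0.1$. By (\ref{eq:cheb}) and (\ref{eq:box}) its error is at most $e_K\mu+\eta\sum_j|c_j|$. Since $\mu\ge\kappa_1\ge1/2$ and $s^2\le2\sigma^2$, this is at most $\varepsilon\mu$ once $n$ is a large enough multiple of $\sigma^{2K-4}$.

For the lower bound take the pair (\ref{eq:pair}) of order $K-1$, scaled to $\kappa_1=1$. As $\varepsilon<e_{K-1}$, no number is within relative error $\varepsilon$ of both $\mu_+$ and $\mu_-$. The event $|\hat\mu-\mu_+|\le\varepsilon\mu_+$ must then have probability at least $0.9$ under one detector and at most $0.1$ under the other. For $K\ge3$, Lemma~\ref{lem:main} with $m=K-1$ forces $C\sqrt n\,\sigma^{2-K}\ge0.8$. For $K=2$ at least one pulse is needed. This proves Result~\ref{res:cost}.

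\paragraph{Application to the detector of~\cite{Campana}.}
Suppose that all photons do give the same response $g$, as assumed there, but that the analysis knows only the window. The cubics $1-(1-x/a)(1-x/g)^2$ and $1-(1-x/b)(1-x/g)^2$ vanish at zero and equal one at $g$. On $[a,b]$ they lie respectively above and below one. Integrating them bounds the photon number of any admitted detector by $\mu\pm O(\eta)$. Thus $M_3$ is a single point and $\widehat M_3$ shrinks as $n^{-1/2}$, the same rate as a parametric fit.

The size of the errors follows from the large-$n$ covariances of the $k$-statistics~\cite{Kendall}, which are sharper than (\ref{eq:var}). At $t=1$ and in units of $g$, with $V=\mu+\sigma^2/g^2$,
\begin{eqnarray}
n\Var\,k_1=V,\qquad n\Var\,k_2=\mu+2V^2,\nonumber\\
n\Var\,k_3=\mu+9V\mu+9\mu^2+6V^3,\\
n\Cov(k_1,k_2)=n\Cov(k_1,k_3)=\mu,\qquad n\Cov(k_2,k_3)=\mu+6V\mu .\nonumber
\end{eqnarray}
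Dark records obey the same formulas with $\mu=0$. To first order, the errors of $\ln\msk$, $\ln\mpt$ and $v$ are combinations of the errors of $(\hat\kappa_1,\hat\kappa_2,\hat\kappa_3)/\mu$ with coefficients $(0,3,-2)$, $(2,-1,0)$ and $(1,-2,1)$.

The published parameters are $\mu=12.4$ and $\sigma/g=0.0276/0.016$. They give a variance of $586/n$ for $\ln\msk$ with the noise held fixed. With the dark records included, they give $3.4/n$ for $\ln\mpt$ and $146/n$ for $v$. The 0.57\% error quoted in~\cite{Campana} for the normalization suggests $n\approx3\times10^4$. The predicted error of $\msk$ is then 14\%, close to the 13\% reported for the fit.

For a window starting at half the apparent gain $\kappa_2/\kappa_1$, the upper end of (\ref{eq:M3}) is $\mpt(1+4v)/(1+2v)$, and the lower end is never below $\mpt$. Table~\ref{tab:source} shows the range obtained when $\mpt$ and $v$ each vary by one standard error about their true values. It is about half as wide as the range from $\msk$, and it does not assume identical responses. The gain in precision comes from the dark records. Under that assumption photon transfer alone would give 1.1\% at $n=3\times10^4$, so the remaining width is the cost of dropping it.

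\begin{table}[h]
\caption{Projected one-standard-error ranges for $\mu$ at the operating point of~\cite{Campana}, whose fit gave $12.4\pm1.6$. These are large-sample calculations, not measurements.}\label{tab:source}
\centering
\begin{tabular}{ccc}
\toprule
Pulses & $\msk$, identical responses assumed & Equation (\ref{eq:M3}), window assumed\\
\midrule
$3\times10^4$ & $10.7$ to $14.1$ & $12.3$ to $14.1$\\
$10^6$ & $12.10$ to $12.70$ & $12.38$ to $12.72$\\
\bottomrule
\end{tabular}
\end{table}

The table treats the offset fitted in~\cite{Campana} as a baseline that is also present in the dark. If dark records show that it is induced by the light, the set $A=\{0\}\cup[a,b]$ applies instead. Four cumulants then identify this detector, because $\kappa_2\kappa_4=\kappa_3^2$ forces a single non-zero response.

\section{Conclusions}

The mean photon number can be measured from an unresolved spectrum without assuming that all photons give the same signal, and without an X-ray source, a phonon simulation or a steerable beam. For responses in a known window, $K$ cumulants give a worst-case accuracy $e_K$ that falls geometrically. Any accuracy between $e_K$ and $e_{K-1}$ costs of order $\sigma^{2K-4}$ pulses, and no choice of intensities or analysis lowers this exponent. The same data bound the mean gain $\kappa_1/\mu$ and the excess noise factor $\mu/\mpt$.

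The method does not give the photon number of an individual pulse. Its upper limit requires a threshold on the response, and high orders are expensive for very noisy devices. The lower bound concerns pulse heights, so a detector whose pulse shape reveals the absorption position could do better. A test on data remains to be made. With the apparatus of~\cite{Campana}, the three-cumulant interval requires only a laser-synchronous trigger and a set of dark records.

\section*{Data availability}
No data were produced for this work. The detector parameters are those published in~\cite{Campana}.

\end{document}
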